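# Two involutions and Wang's one-point functions for strict partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang expressed the one-point functions of the Ramond and Neveu–Schwarz fermionic Fock spaces as logarithmic derivatives of theta quotients. We prove both formulas at once from two involutions: adding or deleting a part $k$, and the reflection $k\mapsto 2j+1-k$ of the integers. The proof uses neither Euler's partition identity nor Jacobi's triple product. In a separate final section, the same involutions give a closed formula for all the $n$-point functions and recover Wang's difference equations.

## 1. The theorem

Fix $q$ with $0<|q|<1$. Write $D=t\,\frac{d}{dt}$ and $D\log f=(Df)/f$.

We treat two cases together: $\Lambda=\mathbb Z$ (Ramond) and $\Lambda=\mathbb Z+\frac12$ (Neveu–Schwarz). Let $\Lambda_+$ be the set of positive elements of $\Lambda$, and let $a\in\{1,\frac12\}$ be its least element. In the second case we fix $q^{1/2}$ and regard $t^{1/2}$ as the variable.

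Throughout, $\lambda$ runs over the finite subsets of $\Lambda_+$, and $|\lambda|=\sum_{k\in\lambda}k$. These subsets are the strict partitions in the first case. In the second case they are the odd strict partitions with their parts halved. Put
$$
Z=\sum_\lambda q^{|\lambda|}=\prod_{k\in\Lambda_+}(1+q^k)=(-q^a;q)_\infty\neq0,
\qquad
\langle f\rangle=\frac1Z\sum_\lambda q^{|\lambda|}f(\lambda).
$$

We recall the definitions of [W]. The Fock space is generated from a vacuum $|0\rangle$ by operators $\phi_k$, $k\in\Lambda$, with $\phi_j\phi_k+\phi_k\phi_j=\delta_{j,-k}$ and $\phi_k|0\rangle=0$ for $k>0$. Traces are taken over the even part in the Ramond case and over the whole space in the Neveu–Schwarz case.

Either space has one basis vector $\prod_{k\in\lambda}\phi_{-k}|0\rangle$ for each $\lambda$, with a factor $\phi_0$ inserted in the Ramond case when needed to make it even. On this vector $L_0$ acts by $|\lambda|$. For $k>0$, the operator $\phi_{-k}\phi_k$ acts by $1$ if $k\in\lambda$ and by $0$ otherwise.

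Wang's operator is
$$
\sum_{k\in\Lambda_+}(t^k-t^{-k})\,\phi_{-k}\phi_k+c(t),
\qquad
c(t)=\frac{t+1}{2(t-1)}\quad\text{or}\quad c(t)=\frac{t^{1/2}}{t-1},
$$
in the two cases respectively. Its traces against $q^{L_0}$, without and with the scalar term, are therefore
$$
G^\circ(t)=Z\Big\langle\sum_{k\in\lambda}(t^k-t^{-k})\Big\rangle,
\qquad
G(t)=G^\circ(t)+Z\,c(t).
$$
Wang denotes them by ${:}R{:}$ and $R$ in the Ramond case, and by ${:}S{:}$ and $S$ in the Neveu–Schwarz case. Finally, let
$$
\theta_{i,1}(q,t)=\sum_{j\in\mathbb Z+i/2}q^{j^2}t^j\quad(i=0,1),
\qquad
\mathbb B(q,t)=\frac{\theta_{1,1}(q,-t)}{\theta_{0,1}(q,-t)}.
$$

**Theorem 1** (Wang [W, Theorems 2.3, 2.5, 5.3, 5.4]).

(a) *For $|t|<|q|^{-1}$,*
$$
A(t):=\Big\langle\sum_{k\in\lambda}t^k\Big\rangle
=\sum_{k\in\Lambda_+}\frac{q^kt^k}{1+q^k}
=\sum_{r\ge0}\frac{(-1)^r(q^{r+1}t)^a}{1-q^{r+1}t}.
$$
*This gives two series for $G^\circ(t)=Z\,\big(A(t)-A(t^{-1})\big)$ on the annulus $|q|<|t|<|q|^{-1}$.*

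(b) *As meromorphic functions on that annulus,*
$$
R(t)=(-q;q)_\infty\,D\log\mathbb B(q,t),
\qquad
S(t)=(-q^{1/2};q)_\infty\,D\log\frac{\mathbb B(q^{1/2},t^{1/2})}{\mathbb B(q^{1/2},-t^{1/2})}.
$$

Wang's Theorems 2.3 and 5.3 display $1+A(t)$. This corresponds to counting one zero part along with the positive parts; counting all zero parts would make the sum diverge. Zero parts contribute nothing to $G^\circ$ or $G$.

## 2. Earlier proofs and what is new

Wang finds the generating function of the $i$-th largest part in two lemmas, and sums over $i$ using Euler's identity. He then recognizes the result as the logarithmic derivative of an infinite product. Two applications of Jacobi's triple product identify that product with $\mathbb B$. The Neveu–Schwarz case is a second, parallel computation.

Other treatments use more machinery.

- Milas [M] studies closely related traces with vertex operator algebras.
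- Taylor and Wang [TW] deduce formulas of a different shape, recursive in the number of points, from the Bloch–Okounkov theorem [BO].
- Z. Wang and Yang [WY] study self-conjugate partitions. Taking diagonal hooks identifies their correlation functions with the normalized Neveu–Schwarz ones, with $q^2$ in place of $q$. They obtain theta formulas for one and two points from difference equations and an analysis of singularities.

The shortest route I know from the existing literature combines two standard facts. First, under the weight $q^{|\lambda|}$ the parts occur independently. This is Fristedt's model [F], and it also underlies the product formulas of [BO] and [EOP, §3.2]. It gives (a). Second, the triple product yields the classical series for logarithmic derivatives of theta functions [WW, Chapter XXI], and these give (b). That route avoids Wang's lemmas, but it rests on the triple product.

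The proof below simplifies matters in three ways.

1. **The triple product is not needed.** A first-order recurrence, read off directly from the theta series, replaces three steps: proving the product formula, differentiating its logarithm, and re-expanding the result. We never factor a theta function or locate its zeros.
2. **The partition input is one bijection.** We never order the parts, and we need only the probability that a single part occurs. This step is the standard observation behind [F].
3. **One computation covers both cases.** The Neveu–Schwarz formula is the odd part of the Ramond formula at $(q^{1/2},t^{1/2})$.

The only outside tools are rearrangement of absolutely convergent series and the identity theorem.

Theorem 1 is Wang's, and identity (2) below is classical; the contribution is the proof. The reflection is the familiar one showing that an odd theta function vanishes at the origin. Reducing theta identities to elementary cancellations is also an old idea; compare Wilf's arithmetic proof of the triple product [Wi].

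## 3. Proof of Theorem 1

For $k\in\frac12\mathbb Z$ put $p_k=q^k/(1+q^k)$. Then $p_{-k}=1-p_k$ and $p_0=\frac12$.

### Step 1. Add or delete a part

Fix $k\in\Lambda_+$. Adding $k$ is a bijection from the sets that omit $k$ to the sets that contain it, and it multiplies the weight $q^{|\lambda|}$ by $q^k$. The total weights of the two classes add up to $Z$. So the sets containing $k$ have total weight $p_kZ$, and
$$
A(t)=\sum_{k\in\Lambda_+}p_kt^k .
$$
Now expand $p_k=\sum_{r\ge0}(-1)^rq^{(r+1)k}$ and sum over $k$ first. This gives the other series in (a). In both rearrangements, the sum of absolute values is at most a constant times $\sum_{k\in\Lambda_+}|qt|^k<\infty$. This proves (a).

For $|t|>1$ we have $c(t)=\sum_{k\in\Lambda_+}t^{-k}$, with an extra term $\frac12$ when $\Lambda=\mathbb Z$. Since $G(t)/Z=A(t)-A(t^{-1})+c(t)$ and $1-p_k=p_{-k}$, we get
$$
\frac{G(t)}{Z}=\sum_{k\in\Lambda}p_kt^k
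\qquad(1<|t|<|q|^{-1}).
\tag{1}
$$

### Step 2. Reflect

Let $\theta(t)=\theta_{0,1}(q,-t)=\sum_{j\in\mathbb Z}(-1)^jq^{j^2}t^j$. We claim that
$$
D\theta(t)=\theta(t)\sum_{k\in\mathbb Z\setminus\{0\}}\frac{t^k}{q^k-q^{-k}}
\qquad(|q|<|t|<|q|^{-1}).
\tag{2}
$$
Both series on the right converge absolutely. The coefficient of $t^j$ in their product is $(-1)^jq^{j^2}s_j$, where
$$
s_j=\sum_{k\ne0}\frac{(-1)^kq^{k^2-2jk}}{q^k-q^{-k}} .
$$
So we must show that $s_j=j$ for all $j\in\mathbb Z$. We have $s_0=0$, because its summand is odd in $k$. In the difference of consecutive terms the denominator cancels:
$$
s_{j+1}-s_j=-\sum_{k\ne0}(-1)^kq^{k(k-2j-1)}
=1-\sum_{k\in\mathbb Z}(-1)^kq^{k(k-2j-1)} .
$$
The last sum is zero, because $k\mapsto 2j+1-k$ preserves the exponent and reverses the sign. Hence $s_j=j$, which proves (2).

### Step 3. Compare

Completing the square gives $\theta_{1,1}(q,-t)=q^{1/4}(-t)^{1/2}\theta(qt)$. If $1<|t|<|q|^{-1}$, then (2) applies at both $t$ and $qt$, so
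$$
D\log\mathbb B(q,t)
=\frac12+\sum_{k\ne0}\frac{q^k-1}{q^k-q^{-k}}\,t^k
=\sum_{k\in\mathbb Z}p_kt^k .
\tag{3}
$$
Replace $(q,t)$ in (3) by $(q^{1/2},\pm t^{1/2})$ and subtract. The chain rule contributes a factor $\frac12$, giving
$$
D\log\frac{\mathbb B(q^{1/2},t^{1/2})}{\mathbb B(q^{1/2},-t^{1/2})}
=\sum_{m\in\mathbb Z}\frac{1-(-1)^m}{2}\,p_{m/2}\,t^{m/2}
=\sum_{k\in\mathbb Z+\frac12}p_kt^k .
\tag{4}
$$
The right sides of (3) and (4) are the two cases of (1). This proves (b) for $1<|t|<|q|^{-1}$. The identity theorem extends it to $|q|<|t|<|q|^{-1}$. ∎

**Remark.** If each part carries an extra weight $z$, then adding $k$ multiplies the weight by $zq^k$. Step 1 then gives
$$
\sum_\lambda z^{\#\lambda}q^{|\lambda|}\sum_{k\in\lambda}t^k
=(-zq^a;q)_\infty\sum_{k\in\Lambda_+}\frac{zq^kt^k}{1+zq^k}.
$$
This is Wang's refinement by length [W, Remark 2.4 and Theorem 5.3], with the same convention about a zero part.

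## 4. Complement: any number of points

The proof of Theorem 1 is complete and does not depend on this section.

Put $d_k(t)=t^k-t^{-k}$, and let $b(t)=c(t)+\sum_{k\in\lambda}d_k(t)$ be the eigenvalue of Wang's operator. Note that $b(t^{-1})=-b(t)$. The $n$-point functions $R$ and $S$ of [W] are
$$
G(t_1,\dots,t_n)=Z\,\langle b(t_1)\cdots b(t_n)\rangle .
$$
With $M_i=\max(|t_i|,|t_i|^{-1})$ we have $|b(t_i)|\le|c(t_i)|+2(\#\lambda)M_i^{|\lambda|}$. So the defining series converges absolutely and locally uniformly on the domain
$$
U=\{\,|q|M_1\cdots M_n<1,\ \text{all }t_i\ne1\,\}.
$$

Wang asked for a closed formula when $n>1$ [W, §6]. I have not found the following one in the literature. The cumulant method in its proof is standard; see [EOP, §3.2] and [vI].

Let $\vartheta(t)=\sum_{j\in\mathbb Z}(-1)^jq^{j(j-1)/2}t^j$, and define
$$
K(t,z)=t^a\,\frac{\vartheta'(1)\,\vartheta(-zq^at)}{\vartheta(t)\,\vartheta(-zq^a)},
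\qquad
K_m(t)=(z\partial_z)^{m-1}K(t,z)\big|_{z=1}.
$$

**Theorem 2.** *In both cases,*
$$
G(t_1,\dots,t_n)=Z\sum_\pi\prod_{B\in\pi}\kappa_B,
\qquad
\kappa_B=\frac12\sum_{\varepsilon\in\{\pm1\}^B}\Big(\prod_{i\in B}\varepsilon_i\Big)\,K_{\#B}\Big(\prod_{i\in B}t_i^{\varepsilon_i}\Big),
$$
*where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. In particular, $G$ continues meromorphically to all nonzero values of the variables.*

*Proof.* We first use the reflection to prove Kronecker's classical formula
$$
K(t,z)=\sum_{k\in\Lambda}\frac{zq^k}{1+zq^k}\,t^k
\qquad(1<|t|<|q|^{-1},\ z\text{ near }1).
\tag{5}
$$
Put $w=zq^a$. The right side of (5) is $t^aF(t)$, where $F(t)=\sum_{k\in\mathbb Z}wq^kt^k/(1+wq^k)$. The coefficient of $t^j$ in $\vartheta(t)F(t)$ is $(-1)^jq^{j(j-1)/2}u_j$, where
$$
u_j=\sum_{k\in\mathbb Z}(-1)^kq^{k(k+1-2j)/2}\frac{wq^k}{1+wq^k}.
$$
The reflection $k\mapsto2j-1-k$ gives
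$$
u_{j+1}+wu_j=w\sum_{k\in\mathbb Z}(-1)^kq^{k(k+1-2j)/2}=0 .
$$
Hence $\vartheta(t)F(t)=u_0\,\vartheta(-wt)$, with $u_0$ holomorphic near $z=1$. Now let $t\to1^+$. The difference $F(t)-1/(t-1)$ stays bounded, and $\vartheta(1)=0$ by the reflection $j\mapsto1-j$. So $\vartheta'(1)=u_0\,\vartheta(-w)$, which proves (5).

Next, let $x_1,\dots,x_n$ be commuting variables with $x_i^2=0$. On $U$ we have the absolutely convergent product
$$
\Big\langle e^{\sum_ix_ib(t_i)}\Big\rangle
=e^{\sum_ix_ic(t_i)}\prod_{k\in\Lambda_+}\frac{1+q^ke^{\sum_ix_id_k(t_i)}}{1+q^k}.
$$
Write its logarithm as $\sum_{B\ne\emptyset}\gamma_B\prod_{i\in B}x_i$. Exponentiating and taking the coefficient of $x_1\cdots x_n$ gives $G/Z=\sum_\pi\prod_{B\in\pi}\gamma_B$. It remains to show that $\gamma_B=\kappa_B$.

For $B=\{i\}$ we have $\gamma_B=G(t_i)/Z=K_1(t_i)$ by (1) and (5). This equals $\kappa_B$ because $G(t^{-1})=-G(t)$.

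For $\#B=m\ge2$, Taylor's formula gives
$$
\gamma_B=\sum_{k\in\Lambda_+}p_{k,m}\prod_{i\in B}d_k(t_i),
\qquad
p_{k,m}=(z\partial_z)^{m-1}\frac{zq^k}{1+zq^k}\Big|_{z=1}.
$$
In (5), use $\frac{zq^{-k}}{1+zq^{-k}}=1-\frac{z^{-1}q^k}{1+z^{-1}q^k}$ for the negative indices and differentiate. This gives
$$
K_m(t)=\text{const}+\sum_{k\in\Lambda_+}p_{k,m}\big(t^k+(-1)^mt^{-k}\big),
$$
which continues to $|q|<|t|<|q|^{-1}$. The signed sum over $\varepsilon$ kills the constant. It sends each of $t^k$ and $(-1)^mt^{-k}$ to $\prod_{i\in B}d_k(t_i)$. Hence $\kappa_B=\gamma_B$. ∎

Finally, Wang's trace argument for the difference equations becomes another use of the bijection in Step 1.

**Theorem 3** (Wang [W, Theorems 3.1 and 5.5]). *With $J=\{2,\dots,n\}$,*
$$
G(qt_1,t_2,\dots,t_n)
=-\sum_{I\subseteq J}\ \sum_{\varepsilon\in\{\pm1\}^I}\Big(\prod_{i\in I}(-\varepsilon_i)\Big)\,
G\Big(t_1\prod_{i\in I}t_i^{\varepsilon_i},\ (t_j)_{j\in J\setminus I}\Big).
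$$

*Proof.* For $k\in\Lambda_+$ let $\nu_k$ be the indicator of $k\in\lambda$, and put $\nu_{-k}=1-\nu_k$ and $\nu_0=\frac12$. Then $b(t)=\sum_{k\in\Lambda}\nu_kt^k$ for $|t|>1$.

For $k\neq0$, adding or deleting the part $|k|$ maps $\{\nu_{-k}=1\}$ bijectively to $\{\nu_k=1\}$. It adds $k$ to $|\lambda|$ and $d_k(t)$ to $b(t)$. Therefore
$$
q^k\Big\langle\nu_{-k}\prod_{i\in J}b(t_i)\Big\rangle
=\Big\langle\nu_k\prod_{i\in J}\big(b(t_i)-t_i^k+t_i^{-k}\big)\Big\rangle,
$$
and this holds trivially for $k=0$.

Multiply by $t_1^k$ and sum over $k\in\Lambda$. Take $|t_1|$ close to $|q|^{-1/2}$, and take the other $t_i\ne1$ close to the unit circle. All sums then converge absolutely, by the bound used to define $U$. The left side sums to
$$
Z^{-1}G\big((qt_1)^{-1},t_2,\dots,t_n\big)=-Z^{-1}G(qt_1,t_2,\dots,t_n).
$$
Expanding the product on the right gives $Z^{-1}$ times the double sum in the statement. The identity extends by meromorphic continuation. ∎
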